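# Nucleon Strangeness and Parity-Violating Electron Scattering at Large Momentum Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the strange Dirac and axial form factors of the nucleon at large momentum transfer in leading-twist collinear factorization. Both begin at order $\alpha_s^3/Q^4$. We derive the hard kernels for an arbitrary distribution amplitude and evaluate the asymptotic limit exactly, finding $G_M^s/G_M^n\to-(18\zeta_3-21)\alpha_s/\pi$ and $G_A^s/G_M^s\to-4/5$. Combined with lattice results at low momentum transfer, the first limit requires the strange Dirac form factor to change sign.

## 1. Introduction

The quark sea is among the hardest parts of nucleon structure to compute from QCD. Strange quarks give clean access to it because the nucleon has no valence strangeness. Their currents can be isolated by comparing electromagnetic and neutral weak form factors [1]. When Beck and Holstein reviewed the subject [2], the available predictions came from hadronic models, which disagreed even in sign.

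At low momentum transfer much has since been settled. Parity-violating electron scattering has shown that the strange form factors are small [3]. Lattice QCD has resolved them [4], most recently in the continuum limit at physical quark masses [5], and has also determined the strange axial form factor [6].

Much less is known at high momentum transfer. Lattice results up to $Q^2\simeq8$ GeV² are compatible with zero [7], and a measurement at 2.5 GeV² is planned [8]. Dispersive models need the asymptotic behavior as an input. Jaffe assumed a falloff [9], and Forkel used counting rules to argue that $F_1^s\sim1/Q^4$ with additional powers of $\alpha_s$ [10]. Neither the sign nor the coefficient was determined.

The electromagnetic Dirac form factors have long been known in this regime at order $\alpha_s^2$ [11], and now also at order $\alpha_s^3$ [12–14]. Those results do not give the strange form factor. A current attached to a closed quark loop enters them with the weight $e_u+e_d+e_s=0$.

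Here we calculate that loop, for both the vector and the axial current. With $\zeta_k$ denoting values of the Riemann zeta function, we find for $Q^2\to\infty$

$$
\frac{G_M^s}{G_M^n}\to-(18\zeta_3-21)\frac{\alpha_s}{\pi}\simeq-0.637\,\frac{\alpha_s}{\pi},
\qquad
\frac{G_A^s}{G_M^s}\to-\frac45 . \tag{1}
$$

No hadronic parameter remains. To our knowledge, neither these limits nor the underlying kernels have been given before.

The mechanisms themselves have precedents. Three gluons attached to three valence quarks describe charmonium decay to $p\bar p$ [15], and three-gluon exchange generates an $s-\bar s$ asymmetry in parton evolution [16]. The two-gluon graphs resemble those for the gluonic gravitational form factors [17]. Our loops are special cases of the light-by-light and axial triangle amplitudes [18], which we derive in the form needed.

Section 2 defines the observables and states our assumptions. The kernels are derived in Section 3 and integrated in Section 4. Section 5 presents the results and their consequences.

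## 2. Observables

### 2.1. Form factors and quark currents

With $q=P'-P$ and $Q^2=-q^2$, we write

$$
\begin{aligned}
\langle P'|\bar s\gamma^\mu s|P\rangle&=\bar N\Big[F_1^s\gamma^\mu+F_2^s\frac{i\sigma^{\mu\nu}q_\nu}{2M}\Big]N,\\
\langle P'|\bar s\gamma^\mu\gamma_5 s|P\rangle&=\bar N\Big[G_A^s\gamma^\mu\gamma_5+G_P^s\frac{q^\mu}{2M}\gamma_5\Big]N .
\end{aligned}\tag{2}
$$

The transverse components of these currents select $G_M^s=F_1^s+F_2^s$ and $G_A^s$. Since $F_2$ is power suppressed, $G_M$ and $F_1$ agree at leading power. For three flavors, charge symmetry gives the neutral weak form factor of the proton as [2]

$$
G_M^Z=(1-4\sin^2\theta_W)G_M^p-G_M^n-G_M^s . \tag{3}
$$

The strange axial current mixes with the flavor singlet under renormalization. Throughout, it is renormalized at the scale $Q$. Changing this scale by a finite factor affects $G_A^s$ only at order $\alpha_s^4$.

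### 2.2. Hard scattering

We assume standard leading-twist collinear factorization [11] and neglect the strange quark mass. Factorization has been verified through order $\alpha_s^3$ for the electromagnetic current [13,14], and we show below that our convolutions converge. We do not prove it to all orders, and we do not treat the soft rescattering terms known to arise at higher order [19].

The nucleon enters through its distribution amplitude $\varphi$. For lightlike $n$,

$$
\langle0|\epsilon^{ijk}\big[u_i^{\uparrow T}(z_1n)\,C\,\gamma\!\cdot\!n\,u_j^\downarrow(z_2n)\big]\gamma\!\cdot\!n\,d_k^\uparrow(z_3n)|P\rangle
=-\frac{f_N}{2}\,P\!\cdot\!n\;\gamma\!\cdot\!n\,N^\uparrow\!\int[dx]\,e^{-iP\cdot n\sum x_iz_i}\varphi(x). \tag{4}
$$

Here $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_i)$ and $\int[dx]\,\varphi=1$. We use the notation $\bar x=1-x$.

Let $\mathcal T$ be the amplitude for three quarks in a color singlet, with helicities $(+,-,+)$ and momenta $x_iP\to y_iP'$. It is computed at $Q=1$, with spinors of momenta $P$ and $P'$, and divided by the current of a pointlike nucleon. By Eq. (4) each nucleon supplies a factor $f_N/(4\sqrt6)$, so a form factor $F$ is given by

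$$
Q^4F=\frac{f_N^2}{96}\int[dx][dy]\,\Psi\,\mathcal T,\qquad
\Psi=\varphi(x)\varphi(y)+\tfrac12\varphi_+(x)\varphi_+(y), \tag{5}
$$

where $\varphi_+(x)=\varphi(x_1,x_2,x_3)+\varphi(x_3,x_2,x_1)$. The two terms in $\Psi$ come from $u^\uparrow u^\downarrow d^\uparrow$ and $u^\uparrow d^\downarrow u^\uparrow$.

Under evolution, $f_N\propto\alpha_s^{2/(3\beta_0)}$ with $\beta_0=11-2n_f/3$, and $\varphi\to120x_1x_2x_3$ up to corrections of order $\alpha_s^{20/(9\beta_0)}$ [11,14]. Hence

$$
\Psi\to43200\prod_i x_iy_i . \tag{6}
$$

## 3. Strange Quark Loops

### 3.1. Fields of the valence quarks

Take $P=\frac12(1,0,0,1)$ and $P'=\frac12(1,0,0,-1)$. A quark of helicity $\pm$ with a single gluon vertex carries the transverse current $\vec j_\pm=(1,\pm i,0)$. The relative phase is fixed by Eq. (4), under which an opposite-helicity pair closes into a Dirac trace as it does in a pion.

We absorb the coupling $g$ into the gluon field and define $A=A^1-iA^2$ and $\tilde A=A^1+iA^2$. Apart from color, quark $i$ then produces

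$$
(A,\tilde A)=\frac{2g^2}{x_iy_i}\,(1,0)\ \text{ for helicity }+,\qquad
(A,\tilde A)=\frac{2g^2}{x_iy_i}\,(0,1)\ \text{ for helicity }- . \tag{7}
$$

A pointlike nucleon of positive helicity couples to an external vector field as $\vec j_+\cdot\vec V=\tilde V$. Thus $\mathcal T$ is the coefficient of $\tilde V$ in the effective Lagrangian.

Quarks 2 and 3 can also act together, exchanging one gluon and absorbing another. The exchange gives $-\frac23g^2\,\vec j_+\cdot\vec j_-/(x_ky_k)$, where $k$ is the quark with a single vertex. The internal propagator of the other quark reduces to $\gamma\cdot P'/\bar x_1$ or $\gamma\cdot P/\bar y_1$. The four graphs produce the longitudinal field

$$
B^\mu=\beta\Big(\frac{P'^\mu}{\bar x_1}+\frac{P^\mu}{\bar y_1}\Big),\qquad
\beta=\frac{8g^4}{3\bar x_1\bar y_1}\Big(\frac1{x_2y_2}+\frac1{x_3y_3}\Big). \tag{8}
$$

The pair $(1,2)$ acts in the same way. The pair $(1,3)$ gives nothing, because $\vec j_+\cdot\vec j_+=0$. Three-gluon vertices do not contribute, because $f^{abc}T_1^aT_2^bT_3^c$ annihilates a color singlet.

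These rules can be tested on the tree amplitudes $\mathcal T_i$ for a unit charge on quark $i$. They give

$$
\begin{aligned}
\mathcal T_1&=\frac{16g^4}{9}\Big[\frac{2}{\bar x_1^2\bar y_1^2}\Big(\frac1{x_2y_2}+\frac1{x_3y_3}\Big)-\frac{1}{x_2x_3y_2y_3}\Big(\frac1{\bar x_3\bar y_1}+\frac1{\bar x_1\bar y_3}\Big)\Big],\\
\mathcal T_2&=\frac{16g^4}{9}\,\frac1{x_1x_3y_1y_3}\Big(\frac1{\bar x_3\bar y_1}+\frac1{\bar x_1\bar y_3}\Big),
\end{aligned}\tag{9}
$$

and $\mathcal T_3$ follows from $\mathcal T_1$ by $1\leftrightarrow3$. With the weight (6), $\mathcal T_1$ and $\mathcal T_3$ integrate to zero, while $\mathcal T_2$ yields $Q^4F_1^p\to\frac{100}3g^4f_N^2(e_u+2e_d)$. This is the published result [13,14], which confirms the signs and normalizations in Eqs. (5), (7) and (8). For the neutron,

$$
Q^4F_1^n\to\frac{1600\pi^2}{3}\,\alpha_s^2f_N^2 . \tag{10}
$$

### 3.2. Vector current

Color and Furry's theorem require at least three gluons on the strange loop. At order $g^6$, one must end on each valence quark.

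All external momenta lie in the plane of $P$ and $P'$, so we write the loop momentum as $l=aP-bP'+l_\perp$. The right-handed Weyl operator and its free inverse are

$$
W=\begin{pmatrix}-b&m+A\\ \tilde m+\tilde A&a\end{pmatrix},\qquad
S=\frac1D\begin{pmatrix}-a&m\\ \tilde m&b\end{pmatrix}. \tag{11}
$$

Here $m=-(l^1-il^2)$, $\tilde m=m^*$, $\rho=m\tilde m$ and $D=ab+\rho-i0$. Up to an overall sign, the left-handed operator follows from $a\leftrightarrow b$.

We label the propagators by $i=0,\dots,3$, with $a_i=u-X_i$ and $b_i=v-Y_i$. The $X_i$ and $Y_i$ are partial sums of the $x$'s and $y$'s, taken in the order in which the gluons attach. They run from $X_0=Y_0=0$ to $X_3=Y_3=1$. Each chirality contributes

$$
\mathcal L=\frac1{16\pi^2}\int_l\mathrm{tr}\ln W,\qquad
\int_l\equiv\int\frac{du\,dv}{2\pi i}\int_0^\infty d\rho\,\rho^{-\epsilon}, \tag{12}
$$

where $\epsilon$ is an analytic regulator.

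We need the term $\tilde VA_1\tilde A_2A_3$. Every vertex has a single nonzero matrix element, so each trace is a single product. Gluon 2 may be attached second, first or third, and the left-handed numerators are respectively

$$
b_0a_1b_2a_3,\qquad-\rho\,b_1a_3,\qquad-\rho\,b_0a_2 . \tag{13}
$$

Let $K_\epsilon$ be the sum, over the six orderings, of $\int_l$ of the numerator divided by $D_0D_1D_2D_3$. Reversing the loop shows that the two chiralities contribute equally. Thus $\mathcal L=-K_\epsilon\tilde VA_1\tilde A_2A_3/(8\pi^2)$.

Introduce Feynman parameters $\alpha_i$ and set

$$
\xi_i=\sum_k\alpha_kX_k-X_i,\qquad\eta_i=\sum_k\alpha_kY_k-Y_i,\qquad\mathcal F=\sum_i\alpha_i\xi_i\eta_i . \tag{14}
$$

The three numerators give $\int d\alpha$ of $\mathcal N_a+2/\epsilon$, $\mathcal N_b+1-1/\epsilon$ and $\mathcal N_c+1-1/\epsilon$, where

$$
\begin{aligned}
\mathcal N_a&=\frac{\eta_0\xi_1\eta_2\xi_3}{\mathcal F^2}+\frac{(\eta_0+\eta_2)(\xi_1+\xi_3)}{\mathcal F}-2\ln\mathcal F,\\
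\mathcal N_b&=\ln\mathcal F-\frac{\eta_1\xi_3}{\mathcal F},\qquad
\mathcal N_c=\ln\mathcal F-\frac{\eta_0\xi_2}{\mathcal F}.
\end{aligned}\tag{15}
$$

The poles cancel, but a finite constant must still be fixed by gauge invariance. A constant potential is pure gauge, so the amplitude must vanish when gluons 1 and 3 carry no momentum. At that point $\int d\alpha\,\mathcal N_a=19/18$ and $\int d\alpha\,\mathcal N_{b,c}=-4/9$. Since $\int d\alpha=1/6$, this gives $K_\epsilon=1$. The gauge-invariant kernel is therefore

$$
K=K_\epsilon-1=-\frac13+\int d\alpha\,\big[\mathcal N_a^{123}+\mathcal N_a^{321}+\mathcal N_b^{213}+\mathcal N_b^{231}+\mathcal N_c^{132}+\mathcal N_c^{312}\big], \tag{16}
$$

where the superscripts give the order of the gluons. As a check, let gluons 1 and 2 carry no momentum instead. The six integrals are then $(17,17,-7,-4,-4,-7)/36$, and $K$ again vanishes.

The color factor is $\frac14\langle d^{abc}T_1^aT_2^bT_3^c\rangle=\frac5{18}$. Equations (5) and (7) now give

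$$
Q^4F_1^s=-\frac{5\pi}{27}\,\alpha_s^3f_N^2\int[dx][dy]\,\frac{\Psi\,K}{\prod_ix_iy_i}. \tag{17}
$$

### 3.3. Axial current

The three-gluon coupling of the axial current is proportional to $f^{abc}$ and drops out. At order $g^6$ there remains the triangle, with one gluon from a single quark and the other from the remaining pair.

Let the single quark be quark 1, and write $(X_1,Y_1)=(x,y)=(x_1,y_1)$. The field (8) shifts $W$ by $-\beta\,\mathrm{diag}(1/\bar x,1/\bar y)$. We add the two orderings, reversing the loop in the second. For an external axial field $Z$, the right-handed quark gives $\mathcal L=\beta A\tilde Z\,(w_\epsilon+w'_\epsilon)/(16\pi^2)$, with

$$
w_\epsilon=\frac1{\bar x}\int_l\frac{\rho a_0+b_0a_1a_3}{D_0D_1D_3},\qquad
w'_\epsilon=\frac1{\bar y}\int_l\frac{\rho b_0+a_0b_1b_3}{D_0D_1D_3}. \tag{18}
$$

The left-handed quark doubles this.

The Ward identity for $B$ holds at each $\rho$ and implies $w'_\epsilon=w_\epsilon$. The Ward identity for $A$ requires the amplitude to vanish at $x=y=0$, where Eq. (18) gives $w_\epsilon=-1/2$. The gauge-invariant function is thus

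$$
w=w_\epsilon+\frac12=\frac12+\frac1{\bar x}\int d\alpha\Big[\frac{\eta_0\xi_1\xi_3}{\mathcal F}-(\xi_0+\xi_1+\xi_3)\ln\mathcal F-\xi_0\Big], \tag{19}
$$

with Eq. (14) restricted to the propagators 0, 1 and 3. The color factor is $\frac12(-\frac23)=-\frac13$, and we obtain

$$
\begin{aligned}
Q^4G_A^s&=-\frac{8\pi}{27}\,\alpha_s^3f_N^2\int[dx][dy]\,\frac{\Psi\,K_5}{\prod_ix_iy_i},\\
K_5&=\frac{x_2y_2+x_3y_3}{\bar x_1\bar y_1}\,w(x_1,y_1)+(1\leftrightarrow3).
\end{aligned}\tag{20}
$$

### 3.4. Convergence

We have $|\xi_i|,|\eta_i|\le1$ and $0<\mathcal F\le1/4$. Hence $|K|$ is bounded by a constant times a sum of scalar box integrals, and $\bar x|w|$ by a constant times the scalar triangle. These integrals are known [20]:

$$
\int_{\rm box}\frac{d\alpha}{\mathcal F^2}=\frac{\Phi(z,z')}{X_2\bar X_1Y_2\bar Y_1},\qquad
\int_{\rm triangle}\frac{d\alpha}{\mathcal F}=\Phi(x,y),
$$

$$
\Phi(z,z')=\frac{2\,\mathrm{Li}_2(z)-2\,\mathrm{Li}_2(z')+\ln(zz')\ln(\bar z/\bar z')}{z-z'}, \tag{21}
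$$

where $z=X_1\bar X_2/(X_2\bar X_1)$ and $z'=Y_1\bar Y_2/(Y_2\bar Y_1)$.

On the unit square $\Phi$ has only logarithmic singularities. The factors $1/[(x_1+x_2)(x_2+x_3)]$ and $1/\bar x_1$ remain integrable on the simplex when multiplied by such logarithms. Equations (17) and (20) therefore converge absolutely whenever $\varphi/(x_1x_2x_3)$ is bounded. No endpoint cutoff is needed.

## 4. Methods of Integration

The asymptotic weight (6) cancels the denominators in Eqs. (17) and (20). What remains is

$$
J=\int[dx][dy]\,K=2(I_1-2I_2)-\frac14,\qquad
J_5=\int[dx][dy]\,K_5=I_3+\frac18, \tag{22}
$$

where

$$
I_1=\int_\triangle\int_l\frac{b_0a_1b_2a_3}{D_0D_1D_2D_3},\qquad
I_2=\int_\triangle\int_l\frac{\rho\,b_1a_3}{D_0D_1D_2D_3},\qquad
I_3=\int_0^1dX\,dY\,\bar Y\int_l\frac{\rho a_0+b_0a\,a_3}{D_0DD_3}. \tag{23}
$$

The region $\triangle$ is $0<X_1<X_2<1$, $0<Y_1<Y_2<1$. From now on $a=u-X$ and $D=D(X,Y)=(u-X)(v-Y)+\rho-i0$.

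The measure has two symmetries. The first, $\sigma$, exchanges $u\leftrightarrow v$ and $X\leftrightarrow Y$. The second, $\tau$, sends each of $u,v,X,Y$ to one minus itself, and so exchanges $D_0$ and $D_3$.

### 4.1. Reduction to sums

Suppose a function $F$ is singular in $v$ only at zeros of $D(X,Y')$, for one value of $X$. For $0<u<X$, closing the $v$ contour in the upper half plane picks up only the pole of $1/D_0$. The region $X<u<1$ is the image of this one under $\tau$, and other values of $u$ do not contribute.

On the pole, put $v=-\nu$ and define

$$
r=1-\frac uX,\qquad\omega=\frac r{\bar u},\qquad s=\frac{\bar u}\nu,\qquad t=s\omega=\frac r\nu . \tag{24}
$$

Then $\rho=u\nu$, $a=-rX$, $D=\nu X(1+tY)$ and $D_3=\bar u+\nu$. With $G=\int_0^1dY\,(F+F^\tau)$, we have

$$
\int dX\,dY\int_l\frac F{D_0D_3}=\mathcal C[G]\equiv\int_0^1du\int_0^1d\omega\,\frac{(u\bar u)^{1-\epsilon}}{\bar r^2}\int_0^\infty\frac{s^{\epsilon-1}ds}{1+s}\,G . \tag{25}
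$$

Expand $G=\sum_n(-t)^nG_n(u,r)$. The coefficients found below are built from rational functions of $n$ and the harmonic numbers $H_n=\psi(n+1)+\gamma_E$. By Ramanujan's master theorem, the terms with $n\ge1$ sum to

$$
-\int_{\mathrm{Re}\,n=1/2}\frac{dn}{2\pi i}\,\frac{\pi\,G_nt^n}{\sin\pi n}.
$$

The $s$ integral supplies a second factor $\pi/\sin\pi n$. Each term with $n\le0$ instead gives $\pi/\sin\pi\epsilon$. Up to $O(\epsilon)$,

$$
\mathcal C[G]=\mathcal R[f]+\frac1\epsilon\int_0^1du\,(u\bar u)^{-\epsilon}\int_u^1dX\sum_{n\le0}\omega^nG_n , \tag{26}
$$

where

$$
f(n)=\int_0^1du\int_0^1d\omega\,\frac{u\bar u}{\bar r^2}\,\omega^nG_n,\qquad
\mathcal R[f]=\sum_{k\ge1}\mathop{\rm Res}_{n=k}\frac{\pi^2f(n)}{\sin^2\pi n}. \tag{27}
$$

For regular $f$ this is simply $\mathcal R[f]=\sum_{k\ge1}f'(k)$.

We abbreviate $\ell=\ln(1+t)$, $\lambda=-\ln\bar r$ and $\Pi_j=(j+1)(j+2)(j+3)$. Expanding in $r$ shows that a term $p(u)q(r)$ in $G_n$ contributes $\sum_{j\ge1}p_jq_j/[(n+j)\Pi_j]$ to $f(n)$, with

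$$
\begin{aligned}
p_j&=j+3,\ \ j+1,\ \ 2&&\text{for }p=1,\ \bar u,\ u,\\
q_j&=j,\ \ j-1,\ \ 1,\ \ H_{j-1},\ \ (j-1)(H_{j-1}-1)&&\text{for }q=1,\ r,\ \bar r,\ \lambda\bar r,\ \lambda r .
\end{aligned}\tag{28}
$$

Each of the three integrals will lead to a function of the form

$$
f_i(n)=\sum_{j\ge1}\frac{M_i}{(n+1)(n+2)(n+j)\Pi_j}. \tag{29}
$$

### 4.2. The first box

In $I_1$ we integrate over $Y_1$ and $X_2$, and rename $(X_1,Y_2)$ as $(X,Y)$. The integrand becomes $b_0a_3\,UU'/(D_0D_3)$, with

$$
U=\ln\frac{D(X,0)}{D(X,Y)},\qquad U'=\ln\frac{D(X,Y)}{D(1,Y)} .
$$

Define also $L=\ln[D(X,0)/D(1,0)]$ and $L'=\ln[D(1,Y)/D(1,0)]$, so that $U+U'=L-L'$. The symmetry $\sigma\tau$ exchanges $U^2$ with $U'^2$ and $L^2$ with $L'^2$. We may therefore replace $UU'$ by $L'^2-LL'-U^2$.

The term $L'^2$ receives only the pole of $1/D_0$ and gives

$$
\int_0^1\bar u^2du\int_0^\infty\frac{ds}{s^2(1+s)}\int_0^1dY\ln^2(1+sY)=-\frac23\,\mathcal R\Big[\frac{H_n}{(n+1)(n+2)}\Big]. \tag{30}
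$$

For $-LL'$ we use the elementary identity $\int dX\,b_0L/D_0=\int dX\,\bar Xb_0^2/D(X,0)^2$ and its image under $\sigma\tau$. The result is a two-point integral:

$$
\int dX\,dY\,\bar XY\int_l\frac{b_0^2a_3^2}{D(X,0)^2D(1,Y)^2}=\frac1{(2-\epsilon)^2}\Big(\frac1{3\epsilon}+\frac1{18}\Big)=\frac1{12\epsilon}+\frac7{72}. \tag{31}
$$

The term $U^2$ is of the form (25), with

$$
G=\int_0^1dY\Big[\nu\bar u\ln^2(1+tY)-u(1+\nu)\ln^2\frac{1+t}{1+tY}\Big].
$$

Only $n\ge1$ occurs in its expansion, and

$$
G_n=-\frac{2\bar urH_n}{(n+1)(n+2)}-\frac{2u(H_n-1)}{n+1}+\frac{2ur(H_{n+1}-1)}{n+2}.
$$

Equation (28) then gives

$$
M_1=-2(j^2+1)H_n+4j-4(n+j)(H_n-1). \tag{32}
$$

Thus $I_1$ is the sum of Eqs. (30) and (31), minus $\mathcal R[f_1]$.

### 4.3. The second box

In $I_2$ we integrate over $X_1$ and $Y_1$. The function $\mathcal E(X,Y)=(D/a)\ln(D/\rho)$ is regular at $a=0$ and satisfies $\partial_X\partial_Y\mathcal E=(v-Y)/D$. Hence

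$$
I_2=\int dX\,dY\int_l\frac{\rho a_3}{D_0DD_3}\big[\mathcal E(X,Y)-\mathcal E(X,0)-\mathcal E(0,Y)+\mathcal E(0,0)\big]. \tag{33}
$$

We evaluate the terms separately for $1<\mathrm{Re}\,\epsilon<2$ and continue to $\epsilon=0$. Put $h=(1+t)\ell/t-1$ and $\Omega=(1+t)\ell(\ell+\lambda)/t$.

The first two terms already have the form (25). Their contribution to $G$ is

$$
\frac{\bar u\bar r}t\Big(h+\lambda-\frac{\lambda\ell}t\Big)-\frac{u\bar r}t\,(h+\lambda-\Omega). \tag{34}
$$

The third term takes that form after applying $\sigma$, and contributes

$$
-u(1+\nu)\frac{\lambda\ell}t-\frac{u\nu^2}{1+\nu}\,\Omega
=-u(1+\nu)\frac{\lambda\ell}t+\bar u\nu\,\Omega-\frac{\nu D_3}{1+\nu}\,\Omega . \tag{35}
$$

In the fourth term, move the point $(0,0)$ to $(0,Y_0)$ and begin the $Y$ integral at $Y_0$. Rescaling the $b$'s and $\rho$ shows that the result is proportional to $(1-Y_0)^{2-\epsilon}$. Differentiating at $Y_0=0$, we find that this term equals

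$$
\frac1{2-\epsilon}\Big[\int dX\,dY\int_l\frac{\rho a_3}{D_0DD_3}+\int dX\int_l\frac{\rho a_3\ln(D_0/\rho)}{a_0D(X,0)D_3}\Big]. \tag{36}
$$

The first integral contributes $-\bar r\ell/[(2-\epsilon)t]$ to $G$. After applying $\sigma\tau$, the second receives only the pole of $1/D_0$. With $r=\bar u$ it becomes

$$
\int_0^1dr\int_0^\infty d\nu\,(\bar r\nu)^{-\epsilon}\,\frac{\bar r\nu^2}{r(1+\nu)}\,\ell(\ell+\lambda).
$$

In the last term of Eq. (35) the factor $D_3$ cancels, and the $u$ integral at fixed $r$ and $\nu$ gives $\bar r^{-\epsilon}/(2-\epsilon)$. When these two pieces are added, the denominator $1+\nu$ cancels. Their sum is

$$
\begin{aligned}
E&=-\frac1{2-\epsilon}\int dr\,d\nu\,(\bar r\nu)^{-\epsilon}\nu\,\ell(\ell+\lambda)\\
&=-\frac1{\epsilon(2-\epsilon)^2}\int_0^1dr\,r^2(r\bar r)^{-\epsilon}(2H_{1-\epsilon}-\lambda)
=-\frac1{72\epsilon}+\frac{\zeta_2}{12}+\frac7{432}.
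\end{aligned}\tag{37}
$$

The remaining contributions to $G$ have $G_{-1}=-(\bar u-u)\lambda r$ and, for $n\ge0$,

$$
G_n=-\frac{\bar r}{(2-\epsilon)(n+1)}+\frac{2(\bar ur+u\bar r)(1-H_n)+(\bar u-u)\big[\bar r+\lambda r+(n+1)\lambda\bar r\big]}{(n+1)(n+2)} .
$$

The terms with $n\le0$ give

$$
\frac1\epsilon\int_0^1du\,(u\bar u)^{-\epsilon}\Big[\bar u^2+u\bar u\ln u+\frac{(\bar u-u)^2}2(\bar u+\ln u)+\frac\epsilon4\,u\ln u\Big]
=\frac1{18\epsilon}+\frac{\zeta_2}3-\frac{259}{432}, \tag{38}
$$

while those with $n\ge1$ give

$$
M_2=-2(j^2+1)H_n+\tfrac12(3j-2)(j+3)+(n+j)\big[(j-1)H_{j-1}-\tfrac12(j+3)\big]. \tag{39}
$$

Thus $I_2$ is the sum of Eqs. (37) and (38) and $\mathcal R[f_2]$.

### 4.4. The triangle

Equation (25) applies directly to $I_3$, with

$$
G=\int_0^1dY\,\frac{(u-r)\bar Y+(\bar u-r-ut)Y}{1+tY}.
$$

Here $G_0=\frac12-r$, and for $n\ge1$

$$
G_n=\frac{\bar r}{n+1}-\frac{\bar u-u}{(n+1)(n+2)} .
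$$

The pole from $G_0$ integrates to zero and leaves $\int_0^1du\,(\bar u/2+u\ln u)\ln(u\bar u)$. Therefore

$$
I_3=\frac34-\frac{\zeta_2}2+\mathcal R[f_3],\qquad M_3=6-2j^2+(n+j)(j+3). \tag{40}
$$

### 4.5. Summation

The sums over $j$ follow by partial fractions from

$$
\Delta_m\equiv\sum_{j\ge1}\frac1{(j+n)(j+m)}=\frac{H_n-H_m}{n-m},
$$

together with

$$
\sum_j\frac1{\Pi_j}=\frac1{12},\qquad\sum_j\frac{j+3}{\Pi_j}=\frac12,\qquad\sum_j\frac{(j-1)H_{j-1}}{\Pi_j}=\frac{17}{36}.
$$

For the sums over $n$ we use the telescoping rule

$$
\mathcal R[T(n-1)-T(n)]=T'(0), \tag{41}
$$

valid for decaying $T$ that is regular at $n=0$. Let $d_k=\mathcal R[1/(n-k)]$ and $c_k=\mathcal R[H_n/(n-k)]$. The $d_k$ are elementary. Euler's sums $\sum H_n/n^2=2\zeta_3$ and $\sum\psi'(n+1)/n=\zeta_3$ give $c_0=-\zeta_3$. The other $c_k$ follow from Eq. (41) with $T=H_n/(n-k)$, using $H_n=\zeta_2n-\zeta_3n^2+\cdots$. They are listed in Table 1.

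**Table 1.** The basic sums.

| $k$ | $d_k$ | $c_k$ |
|---|---|---|
| $-2$ | $\frac54-\zeta_2$ | $\zeta_3-\frac32\zeta_2+1$ |
| $-1$ | $1-\zeta_2$ | $\zeta_3-\zeta_2$ |
| $0$ | $-\zeta_2$ | $-\zeta_3$ |
| $1$ | $\zeta_2$ | $2\zeta_2-2\zeta_3$ |
| $2$ | $\zeta_2-1$ | $2\zeta_2-2\zeta_3-\frac12$ |
| $3$ | $\zeta_2-\frac54$ | $\frac{13}6\zeta_2-2\zeta_3-\frac{11}{12}$ |

In particular, Eq. (30) equals $(2-\zeta_2)/3$. For $\Sigma_m=\mathcal R\big[\Delta_m/((n+1)(n+2))\big]$, the table gives

$$
\Sigma_1=\frac5{12}-\frac{\zeta_3}2,\qquad
\Sigma_2=\frac{35}{96}-\frac{\zeta_2}8-\frac{\zeta_3}4,\qquad
\Sigma_3=\frac{43}{160}-\frac{\zeta_2}8-\frac{3\zeta_3}{20}. \tag{42}
$$

The terms containing $j^2+1$ require one further sum,

$$
\Sigma_H=\mathcal R\Big[\frac{H_n(\Delta_1-5\Delta_2+5\Delta_3)}{(n+1)(n+2)}\Big].
$$

The coefficient of $H_n^2$ in the summand is $\theta(n-1)-\theta(n)$, with $\theta(n)=n/[2(n+2)(n-1)(n-2)]$. Applying Eq. (41) to $T=\theta H_n^2$ removes the square:

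$$
\begin{aligned}
\Sigma_H&=\mathcal R\Big[\theta(n-1)\Big(\frac{2H_n}n-\frac1{n^2}\Big)-\frac{H_n}{(n+1)(n+2)}\Big(\frac1{n-1}-\frac{15/2}{n-2}+\frac{55/6}{n-3}\Big)\Big]\\
&=\frac{\zeta_3}6-\frac{\zeta_2}{24}-\frac{17}{96}.
\end{aligned}\tag{43}
$$

The last step uses Table 1 and $\mathcal R[1/n^2]=-2\zeta_3$. We now have

$$
\begin{aligned}
\mathcal R[f_1]&=-2\Sigma_H-2\Sigma_1+8\Sigma_2-6\Sigma_3+\tfrac14-\tfrac16\zeta_2=\tfrac{43}{40}-\tfrac13\zeta_2-\tfrac{13}{30}\zeta_3,\\
\mathcal R[f_2]&=-2\Sigma_H-\tfrac52\Sigma_1+4\Sigma_2-\tfrac1{18}=\tfrac{103}{144}-\tfrac5{12}\zeta_2-\tfrac1{12}\zeta_3,\\
\mathcal R[f_3]&=2\Sigma_1+2\Sigma_2-6\Sigma_3-\tfrac18=-\tfrac7{40}+\tfrac12\zeta_2-\tfrac35\zeta_3 .
\end{aligned}\tag{44}
$$

Collecting the pieces,

$$
I_1=\frac1{12\epsilon}+\frac{13\zeta_3}{30}-\frac{14}{45},\qquad
I_2=\frac1{24\epsilon}-\frac{\zeta_3}{12}+\frac{19}{144},\qquad
I_3=\frac{23}{40}-\frac{3\zeta_3}5 . \tag{45}
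$$

The poles agree with those found from Feynman parameters in Section 3.2, and $\zeta_2$ has cancelled from each integral. The two loops also turn out to be related by $I_1-2I_2=-I_3$, which was not used in either calculation. Equation (22) gives

$$
J=\frac{6\zeta_3-7}5,\qquad J_5=-\frac{6\zeta_3-7}{10}. \tag{46}
$$

## 5. Results

### 5.1. Asymptotic form factors

Equations (17) and (20) give the leading-twist strange form factors for a general distribution amplitude. Inserting Eqs. (6) and (46), we find

$$
\boxed{\;Q^4F_1^s\to-1600\pi\,(6\zeta_3-7)\,\alpha_s^3f_N^2,\qquad
Q^4G_A^s\to1280\pi\,(6\zeta_3-7)\,\alpha_s^3f_N^2\;} \tag{47}
$$

with $\alpha_s$ and $f_N$ evaluated at $Q$, and $6\zeta_3-7\simeq0.2123$. Both form factors fall as $Q^{-4}(\ln Q^2)^{-3-4/(3\beta_0)}$. Dividing by Eq. (10) yields the ratios in Eq. (1). Relative corrections vanish at least as fast as $\alpha_s^{20/(9\beta_0)}$, so the limit is approached slowly.

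For orientation, $f_N\simeq3.5\times10^{-3}$ GeV² [21] and $\alpha_s=0.3$ give $Q^4F_1^s\simeq-3.5\times10^{-4}$ GeV⁴. The measured $Q^4F_1^p$ is of order 1 GeV⁴. This estimate is only indicative, since at accessible momenta $\varphi$ is not asymptotic and power corrections can be large. It suggests that a measurable signal at 2.5 GeV² [8] would have to come from outside the leading-twist mechanism.

### 5.2. Electroweak form factors

With three flavors and the asymptotic distribution amplitude, Eq. (3) becomes

$$
G_M^Z=(1-4\sin^2\theta_W)G_M^p-G_M^n\Big[1-(18\zeta_3-21)\frac{\alpha_s}\pi\Big]. \tag{48}
$$

This fixes the strange contribution to the magnetic term of the parity-violating asymmetry.

Equation (17) applies to any quark loop whose mass is small compared with $Q$. When heavier flavors are included, $G_M^s$ in Eq. (3) is replaced by $G_M^s-G_M^c+G_M^b$. The strange and charm terms therefore cancel at this order for $Q\gg m_c$.

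The electromagnetic Dirac form factors of both nucleons likewise contain the term $(\sum_fe_f)F_1^s$. It vanishes for three light flavors. For four or five it equals $\frac23F_1^s$ or $\frac13F_1^s$, and it should be added to the order-$\alpha_s^3$ results of Refs. [13,14].

### 5.3. A zero of the Dirac form factor

The lattice calculation of Ref. [5] finds $\langle r_E^2\rangle^s=-0.00545(49)(26)$ fm² and $\mu^s=-0.01792(195)(18)$. Near the origin,

$$
F_1^s\simeq Q^2\Big[-\frac{\langle r_E^2\rangle^s}6+\frac{\mu^s}{4M^2}\Big]=(0.018\pm0.003)\,\frac{Q^2}{\mathrm{GeV}^2}, \tag{49}
$$

where the uncertainties of the two terms have been added linearly. Thus $F_1^s$ is positive at small $Q^2$, while Eq. (47) makes it negative at large $Q^2$. Given the lattice slope and the assumptions of Section 2.2, it must change sign at some spacelike momentum transfer. Our calculation does not locate the zero.

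Such a zero appeared for some parameter choices in the model of Diehl, Feldmann and Kroll [22]. It is absent from the commonly used form of $Q^2$ times a dipole, which cannot be correct at all $Q^2$.

## 6. Summary

At large momentum transfer the strange currents of the nucleon are generated by two one-loop mechanisms, the three-gluon box and the two-gluon triangle. We have derived both kernels, shown that their convolutions converge, and evaluated the asymptotic limits in closed form. Where previously only a power law was known, the sign and normalization of $G_M^s$ are now fixed relative to the neutron form factor, and $G_A^s/G_M^s$ tends to $-4/5$.

These results rest on collinear factorization and do not determine the static moments. They also leave $G_E^s$ open, because it receives a leading-power contribution from $F_2^s$. Locating the zero of $F_1^s$ is a concrete goal for lattice calculations and parity-violation experiments at higher momentum transfer.

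## References

1. D. B. Kaplan and A. Manohar, Nucl. Phys. B310 (1988) 527.
2. D. H. Beck and B. R. Holstein, Int. J. Mod. Phys. E10 (2001) 1, hep-ph/0102053.
3. Z. Ahmed et al. (HAPPEX), Phys. Rev. Lett. 108 (2012) 102001.
4. J. Green et al., Phys. Rev. D92 (2015) 031501; R. S. Sufian et al., Phys. Rev. Lett. 118 (2017) 042001; D. Djukanovic et al., Phys. Rev. Lett. 123 (2019) 212001.
5. C. Alexandrou et al., arXiv:2603.26600.
6. A. Barone et al., arXiv:2605.06559.
7. S. Syritsyn et al., arXiv:2502.17283.
8. Jefferson Lab experiment E12-23-004.
9. R. L. Jaffe, Phys. Lett. B229 (1989) 275.
10. H. Forkel, Phys. Rev. C56 (1997) 510, hep-ph/9607452.
11. G. P. Lepage and S. J. Brodsky, Phys. Rev. D22 (1980) 2157; V. L. Chernyak and A. R. Zhitnitsky, Phys. Rep. 112 (1984) 173.
12. M. Knödlseder, Ph.D. thesis, Universität Regensburg (2015).
13. L.-B. Chen, W. Chen, F. Feng, S. Hu and Y. Jia, arXiv:2406.19994.
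14. Y.-K. Huang, B.-X. Shi, Y.-M. Wang and X.-C. Zhao, arXiv:2407.18724.
15. S. J. Brodsky and G. P. Lepage, Phys. Rev. D24 (1981) 2848.
16. S. Catani, D. de Florian, G. Rodrigo and W. Vogelsang, Phys. Rev. Lett. 93 (2004) 152003.
17. X.-B. Tong, J.-P. Ma and F. Yuan, Phys. Lett. B823 (2021) 136751.
18. R. Karplus and M. Neuman, Phys. Rev. 80 (1950) 380; L. Rosenberg, Phys. Rev. 129 (1963) 2786.
19. A. Duncan and A. H. Mueller, Phys. Rev. D21 (1980) 1636; N. Kivel and M. Vanderhaeghen, Phys. Rev. D83 (2011) 093005.
20. N. I. Usyukina and A. I. Davydychev, Phys. Lett. B298 (1993) 363.
21. G. S. Bali et al., Eur. Phys. J. A55 (2019) 116.
22. M. Diehl, Th. Feldmann and P. Kroll, Phys. Rev. D77 (2008) 033006, arXiv:0711.4304.
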